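\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ro}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\Ko}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}[1]{\mathcal{#1}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{que}{Question}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lem}[stmcounter]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[stmcounter]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[stmcounter]{Example}
\newtheorem{rem}[stmcounter]{Remark}
\newtheorem{con}[stmcounter]{Construction}

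\begin{document}
\title{Sparse matrices that cannot be diagonalized without fill-in}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every sparsity pattern, we find a nonempty open set of Hermitian (or real symmetric) matrices that no isospectral path within the pattern joins to a diagonal matrix. This disproves a conjecture of Driessel and Gerisch. Deciding whether such a path exists is PSPACE-complete, even for simple spectra and patterns of bounded bandwidth. We also show that smooth manifolds of isospectral sparse matrices can change their topology with the spectrum, and that every finite connected complex is a homotopy retract of one of them. The main tool is the spectral rigidity of Kneser graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

This paper is about the following question.

\begin{que}\label{queMain}
When can a sparse matrix be deformed into a diagonal one while keeping both its eigenvalues and its sparsity pattern?
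\end{que}

Let $\Ko$ be $\Ro$ or $\Co$; all results hold for both fields. For a simple graph $\Gamma$ on $[n]=\{1,\ldots,n\}$, let $M_\Gamma$ be the space of \emph{$\Gamma$-shaped} matrices: self-adjoint matrices over $\Ko$ with $a_{vw}=0$ whenever $v$ and $w$ are distinct and non-adjacent. Let $\sigma(A)\in\Ro^n$ list the eigenvalues of $A$ in nondecreasing order, and put
\[
M_{\Gamma,\lambda}=\{A\in M_\Gamma\mid \sigma(A)=\lambda\}.
\]
A spectrum $\lambda$ is \emph{regular} if it is simple and is a regular value of $\sigma|_{M_\Gamma}$. Regular spectra form an open dense set of spectra, and for them $M_{\Gamma,\lambda}$ is a smooth closed manifold.

The QR-algorithm and the Toda flow~\cite{DNT} diagonalize a matrix by moving it among matrices with the same spectrum. They preserve staircase patterns, and the QR-algorithm preserves no others~\cite{AG}. Graphs isomorphic to staircase patterns are called indifference graphs. Ayzenberg and Sorokin~\cite{AS} found a topological reason for their special role: only for these graphs does $M_{\Gamma,\lambda}$ carry a Morse--Smale system whose only periodic orbits are the diagonal matrices.

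That theorem forces additional periodic orbits, but these might all be unstable, in which case an algorithm would almost never meet them. In fact, Driessel and Gerisch~\cite{DG} had constructed an isospectral flow on $M_\Gamma$ for every $\Gamma$. They conjectured, with numerical support, that it generically converges to a diagonal matrix. The obstruction to this kind of convergence is the following.

\begin{defin}\label{defTrapped}
A matrix $A\in M_\Gamma$ is \emph{trapped} if its connected component in $M_{\Gamma,\sigma(A)}$ contains no diagonal matrix.
\end{defin}

No flow on $M_{\Gamma,\lambda}$ takes a trapped matrix to a diagonal limit. The same holds for the iterations of a homeomorphism fixing the diagonal matrices. Conversely, suppose that $\lambda$ is regular and $M_{\Gamma,\lambda}$ has no trapped matrices. Then there is a Morse function whose local minima are all diagonal, and its gradient descent diagonalizes almost every matrix of $M_{\Gamma,\lambda}$.

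Our first result says that trapped matrices exist for almost all patterns, both dense and sparse. Let $\mathbb G(n,p)$ be the random graph in which the edges are present independently with probability $p$.

\begin{thm}\label{thmRandom}
For every $\eps>0$ there is $c>0$ with the following property. Let $n^{-2/3+\eps}\leqslant p\leqslant 1-\eps$ and $\Gamma=\mathbb G(n,p)$. With probability tending to $1$ as $n\to\infty$, there is a nonempty open set of regular spectra $\lambda$ for which $M_{\Gamma,\lambda}$ has at least $n^{c\log_{1/p}n}$ components without diagonal matrices. In particular, the trapped matrices form a nonempty open subset of $M_\Gamma$.
\end{thm}

Thus the conjecture of~\cite{DG} fails for almost every graph, and no other choice of flow can repair it. The Petersen graph is an explicit counterexample.

One may still hope for a usable criterion that answers Question~\ref{queMain}. The second result shows that the question is as hard as any problem solvable in polynomial space. This is so even inside a band of constant width, and even if the eigenvalues are allowed to drift by a fixed amount.

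\begin{thm}\label{thmPSPACE}
Given a graph $\Gamma$ and a rational matrix $A\in M_\Gamma$, it is PSPACE-complete to decide whether $A$ is trapped.

Moreover, there are absolute constants $b$ and $\eps_0>0$ for which the following problem is PSPACE-hard. The input is a graph $\Gamma$ on $[n]$ with $|v-w|\leqslant b$ for all edges $vw$, and a rational symmetric matrix $A\in M_\Gamma$ with simple spectrum and $\|A\|\leqslant 6$. One has to distinguish between two cases:
\begin{enumerate}
\item finitely many real plane rotations, performed continuously, take $A$ to a diagonal matrix without leaving $M_\Gamma$;
\item along every path of $\Gamma$-shaped Hermitian matrices from $A$ to a diagonal matrix, some eigenvalue deviates from its initial value by more than $\eps_0$.
\end{enumerate}
\end{thm}

Ayzenberg and Buchstaber~\cite{ABhess,ABarrow} asked whether, for simple $\lambda$, the space $M_{\Gamma,\lambda}$ is always a smooth manifold with diffeomorphism type independent of $\lambda$. Ayzenberg~\cite{AyzPer} showed that it can be singular for special spectra. We show that independence fails as well, already among regular spectra.

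\begin{thm}\label{thmDepend}
For the Petersen graph $\Gamma$ there are regular spectra $\lambda,\lambda'$ such that $M_{\Gamma,\lambda}$ is diffeomorphic to the disjoint union of $M_{\Gamma,\lambda'}$ and a nonempty closed manifold.
\end{thm}

If $\Gamma$ is connected, rotations along its edges join all diagonal matrices of $M_{\Gamma,\lambda}$. We call the component containing them \emph{principal}. Its topology can also be arbitrarily complicated.

\begin{thm}\label{thmUniv}
For every finite connected simplicial complex $K$ there are a connected graph $\Gamma$ and a nonempty open set of regular spectra $\lambda$ such that $|K|$ is a retract, up to homotopy, of the principal component of $M_{\Gamma,\lambda}$.
\end{thm}

The first three theorems are proved in the following steps, none of which needs a computer.
\begin{enumerate}
\item We begin with highly multiple spectra. The adjacency matrix of a Kneser graph has three distinct eigenvalues, and it has no real infinitesimal isospectral deformation within its pattern.
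\item A sum-of-squares identity shows that this rigidity survives inside a larger graph, provided no outside vertex has too many neighbours in the Kneser graph. Random graphs contain many such subgraphs. The resulting components persist when the spectrum is made simple.
\item When outside vertices have enough neighbours, a rigid block can slide through the graph like a token on a board. On suitable boards we prove that, even with a small drift of the spectrum, a matrix stays close to such sliding motions. We then simulate the constraint logic of Hearn and Demaine~\cite{HD}.
\item For the Petersen graph we move one eigenvalue so that the components near the adjacency matrix disappear, while the rest of the manifold does not change.
\end{enumerate}

The existence of some trapped Hermitian matrices is implicit in the theory of topological insulators. There the obstruction is an index of a gapped Hamiltonian on a fine lattice in a closed surface, see Hastings and Loring~\cite{HL}. Our mechanism needs no such geometry. It is modelled on second-order rigidity of frameworks~\cite{CW}. The identity in step~2 uses the quadratic form of Motzkin and Straus~\cite{MS} in the way Nikiforov~\cite{Nik} used it to bound the largest eigenvalue. Step~3 uses orthogonal representations of graphs~\cite{LSS} and the bounded-bandwidth form of constraint logic due to van der Zanden~\cite{vdZ}.

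Section~\ref{secRigid} fixes the notation and proves the rigidity lemmata. Theorems~\ref{thmRandom}, \ref{thmPSPACE} and~\ref{thmDepend} are proved in Sections~\ref{secRandom}, \ref{secTokens} and~\ref{secPetersen}. In Section~\ref{secLast} we prove Theorem~\ref{thmUniv}. We also show there that graphs without trapped matrices, unlike indifference graphs, cannot be described by forbidden induced subgraphs.

\section{Definitions and rigidity lemmata}\label{secRigid}

We write $\|\cdot\|$ for the operator norm, and measure distances between matrices in it. On spectra we use the maximum norm $|\cdot|$, so that $|\sigma(A)-\sigma(B)|\leqslant\|A-B\|$ by Weyl's inequality. The all-ones vector and matrix are $\one$ and $J$. The group $T$ of diagonal unitary matrices over $\Ko$ acts on $M_{\Gamma,\lambda}$ by conjugation, and $T\cdot A$ denotes an orbit. The sets $M_{\Gamma,\lambda}$ are compact and semialgebraic, so they have finitely many components, each path connected. For the facts on semialgebraic sets used below see~\cite{BCR}.

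Let $Z$ be open and closed in $M_{\Gamma,\lambda^0}$. An \emph{isolating neighbourhood} of $Z$ is a bounded open set $U\subset M_\Gamma$ with $U\cap M_{\Gamma,\lambda^0}=\overline U\cap M_{\Gamma,\lambda^0}=Z$.

\begin{lem}\label{lemPersist}
\begin{enumerate}
\item If $U$ is an isolating neighbourhood, then $U\cap M_{\Gamma,\lambda}$ is open and closed in $M_{\Gamma,\lambda}$ for all $\lambda$ near $\lambda^0$. Hence the trapped matrices form an open subset of $M_\Gamma$.
\item The image under $\sigma$ of a nonempty open subset of $M_\Gamma$ has nonempty interior.
\end{enumerate}
\end{lem}

\begin{proof}
The compact set $\sigma(\partial U)$ misses $\lambda^0$, which proves the first claim. A component without diagonal matrices has an isolating neighbourhood without diagonal matrices, which gives the openness.

The polynomial map $A\mapsto(\tr A,\ldots,\tr A^n)$ has rank $n$ at any diagonal matrix with distinct entries. So on a dense open subset of $M_\Gamma$ the spectrum is simple and $\sigma$ is a submersion.
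\end{proof}

\begin{con}\label{conKneser}
For $N\geqslant5$, the vertices of the \emph{Kneser graph} $H_N$ are the two-element subsets $ij$ of $[N]$. Two of them are adjacent if they are disjoint. This graph is connected, has $h=\binom N2$ vertices, and is regular of degree $k=\binom{N-2}2$. Its complement has degree $2(N-2)$. Let $P_N$ be its adjacency matrix.

Define $L\colon\Ro^N\to\Ro^h$ by $(Lc)_{ij}=c_i+c_j$. Then $P_N-I=J-LL^\top$ and $L^\top L=(N-2)I+J$. Hence $P_N-I$ vanishes on $\ker L^\top$ and acts as $-(N-2)$ on $L(\one^\perp)$.
\end{con}

\begin{lem}\label{lemKneser}
If $K$ is real and skew-symmetric, and $B=[K,P_N]$ is $H_N$-shaped, then $B=0$.
\end{lem}

\begin{proof}
Put $A=P_N-I$. Since $B=[K,A]$, we have $z^\top Bz=0$ for each eigenvector $z$ of $A$. Choose a diagonal matrix $D=\diag(d_{ij})$ so that $B'=B-DA-AD$ has zero diagonal. Then $B'_{xy}=0$ whenever the pairs $x,y$ intersect, and $z^\top B'z=0$ for $z\in\ker L^\top$.

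For distinct $i,j,l,m$, the vector $z=e_{ij}-e_{jl}+e_{lm}-e_{mi}$ lies in $\ker L^\top$. This gives $B'_{ij,lm}+B'_{jl,mi}=0$. So any two of the three entries of $B'$ indexed by the pairings of $\{i,j,l,m\}$ sum to zero. All three vanish, and therefore $B=DA+AD$.

Now take $z=Lc$ with $\sum c_i=0$. We see that the quadratic form $\sum_{i<j}d_{ij}(c_i+c_j)^2$ vanishes on this hyperplane, so it equals $(\sum c_i)(\sum a_ic_i)$ for some numbers $a_i$. Comparing coefficients gives $2d_{ij}=a_i+a_j$ and $\sum_{j\neq i}d_{ij}=a_i$. Hence $(N-4)a_i+\sum_ja_j=0$ for all $i$. As $N\geqslant5$, all $a_i$ vanish, and $D=0$.
\end{proof}

From now on $H=H_5$ is the Petersen graph and $P=P_5$. It has girth $5$ and satisfies $P^2+P-2I=J$. Let $\Pi_1,\Pi_2,\Pi_3$ be the spectral projections of $P$ for the eigenvalues $-2,1,3$. Their ranks are $4,5,1$, and $\Pi_3=J/10$.

Fix a spanning tree of $H$. Let $\ca S\subset M_H$ consist of the matrices whose entries on the edges of this tree are real. If $A\in M_H$ is close to $P$, then an element of $T$ within distance $O(\|A-P\|)$ of the identity conjugates $A$ into $\ca S$.

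\begin{lem}\label{lemPetersen}
If $B\in\ca S$ and $\Pi_iB\Pi_i=0$ for $i=1,2,3$, then $B=0$.
\end{lem}

\begin{proof}
The hypothesis means that $B=[K+\sqrt{-1}\,S,P]$ with $K$ real skew-symmetric and $S$ real symmetric. The real part $[K,P]$ vanishes by Lemma~\ref{lemKneser}.

Write $S=D+S'$ with $D$ diagonal and $S'\one=0$. The matrix $B'=[S',P]$ is skew-symmetric and supported on the edges of $H$, and $B'P+PB'+B'=[S',J]=0$. Since $H$ has no triangles, the entry of the left side at an edge $xy$ equals $B'_{xy}$. Thus $B'=0$ and $B=\sqrt{-1}\,[D,P]$. As $B$ is real on a spanning tree, $D$ is scalar.
\end{proof}

\section{The Kneser graphs, the traps, and random patterns}\label{secRandom}

\subsection{A local criterion}

\begin{prop}\label{propCriterion}
Suppose that $\Gamma$ contains $H_N$ as an induced subgraph, and that each vertex outside $H_N$ has at most $k=\binom{N-2}2$ neighbours in $H_N$. Let $A^0=(P_N+I)\oplus0\in M_\Gamma$. Then the orbit $T\cdot A^0$ is open and closed in $M_{\Gamma,\sigma(A^0)}$. In particular, $A^0$ is trapped.
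\end{prop}

\begin{proof}
Let $A\in M_{\Gamma,\sigma(A^0)}$ be at a small distance $\eta$ from the orbit. We must show that $\eta=0$. In this proof the implied constants may depend on $\Gamma$.

Acting by $T$, assume that $\|A-A^0\|=\eta$. Then $A=e^KA^0e^{-K}$ with $K$ skew-adjoint and $K=O(\eta)$. Let $u^0$ be the indicator vector of $H_N$, and put $u=e^Ku^0$. Then $Au=(k+1)u$ and $u^*u=h$.

Let $K'$ be the real part of the $H_N\times H_N$ block of $K$. Since $[K,A^0]=A-A^0+O(\eta^2)$, the matrix $[K',P_N]$ is within $O(\eta^2)$ of the space of $H_N$-shaped matrices. By Lemma~\ref{lemKneser}, this space meets the space of all such commutators only in zero. Hence $[K',P_N]=O(\eta^2)$. Applying this to $\one$ gives $(kI-P_N)K'\one=O(\eta^2)$. The eigenvalue $k$ is simple and $K'\one\perp\one$, so $K'\one=O(\eta^2)$.

Put $x_v=|u_v|^2$ and $y=x-u^0$. On $H_N$ we have $x_v=1+2(K'\one)_v+O(\eta^2)$, and outside $H_N$ we have $x_v=O(\eta^2)$. Therefore
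\[
y=O(\eta^2),\qquad \sum\nolimits_vy_v=0.
\]

Let $E$ be the adjacency matrix of $\Gamma$ plus the identity. Let $\circ$ denote the entrywise product and $\|\cdot\|_2$ the Frobenius norm. Each of the numbers $\tr A^2$, $u^*Au$ and $(u^0)^\top Eu^0$ equals $h(k+1)$. Since $A$ is $\Gamma$-shaped, we get
\begin{equation}\label{eqSOS}
\|A-E\circ uu^*\|_2^2=\tr A^2-2u^*Au+x^\top Ex=2y^\top Eu^0+y^\top Ey.
\end{equation}
The vector $Eu^0$ equals $k+1$ on $H_N$ and is at most $k$ outside, where $y_v=|u_v|^2$. Hence $y^\top Eu^0\leqslant-\sum_{v\notin H_N}|u_v|^2$, and~\eqref{eqSOS} gives
\[
\|A-E\circ uu^*\|_2^2+2\sum_{v\notin H_N}|u_v|^2=O(\eta^4).
\]
It follows that $u=tu^0+O(\eta^2)$ for some $t\in T$, and then $A=tA^0t^*+O(\eta^2)$. Thus $\eta=O(\eta^2)$, which forces $\eta=0$.
\end{proof}

\begin{ex}
Take $\Gamma=H$. By Proposition~\ref{propCriterion} and Lemma~\ref{lemPersist}, every $H$-shaped matrix close enough to the adjacency matrix of the Petersen graph is trapped.
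\end{ex}

\subsection{Random graphs}

\begin{proof}[Proof of Theorem~\ref{thmRandom}]
Put $\ell=\log_{1/p}n$, so $\ell=O(\log n)$. Choose the least $N\geqslant5$ for which $k=\binom{N-2}2$ satisfies $k+1\geqslant1.1\ell$. Then $h=O(\log n)$, $N=O(\sqrt{\log n})$ and $p^{k+1}\leqslant n^{-1.1}$.

If $N=5$, then $p^{k/2}\geqslant n^{-1+3\eps/2}$. If $N>5$, then $k\leqslant\frac32\bigl(\binom{N-3}2+1\bigr)<1.65\ell$, so $p^{k/2}\geqslant n^{-0.825}$. Put $s=\lfloor n/h\rfloor$. In both cases there is $c=c(\eps)>0$ such that, for large $n$,
\[
\beta:=s\,p^{k/2}(1-p)^{N-2}\geqslant n^{2c}.
\]

Fix disjoint sets $V_x\subset[n]$ of size $s$, one for each $x\in H_N$. Let $Y$ count the induced embeddings $\phi\colon H_N\to\Gamma$ with $\phi(x)\in V_x$ for all $x$. Then $\mathbb EY=\beta^h$. A set $S$ of vertices of $H_N$ spans at most $k|S|/2$ edges and at most $(N-2)|S|$ non-edges. Grouping pairs of maps by the set $S$ on which they agree, we obtain
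\[
\frac{\mathbb EY^2}{(\mathbb EY)^2}\leqslant\sum_S\beta^{-|S|}=(1+\beta^{-1})^h\to1.
\]
Hence $Y/\beta^h\to1$ in probability.

Call an embedding \emph{good} if its image satisfies the hypothesis of Proposition~\ref{propCriterion}. Given that $\phi$ is an induced embedding, it fails to be good with probability at most
\[
n\binom h{k+1}p^{k+1}\leqslant h^{2N}n^{-0.1}\to0.
\]
Here we used $h-k-1=2(N-2)$. By Markov's inequality, with probability tending to $1$ there are at least $\beta^h/2\geqslant n^{c\ell}$ good embeddings.

Their images are distinct. So they give disjoint open and closed orbits in one and the same space $M_{\Gamma,\lambda^0}$. Choose disjoint isolating neighbourhoods $U_\phi$ of these orbits without diagonal matrices.

Let $\Lambda$ be $H_N$ together with $n-h$ isolated vertices. If $B\in M_\Lambda$ is close enough to $(P_N+I)\oplus0$, then each $U_\phi$ contains a conjugate of $B$ by a permutation matrix. By Lemma~\ref{lemPersist}(2) for $\Lambda$, the spectra of these $B$ include a nonempty open set of spectra regular for $\Gamma$. By Lemma~\ref{lemPersist}(1), for these spectra each $U_\phi$ contains a whole component of $M_{\Gamma,\lambda}$.
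\end{proof}

\section{The tokens, the board, and constraint logic}\label{secTokens}

\subsection{Boards}

In this section we use $G=P+2I$. It is positive semidefinite of rank $6$, with eigenvalues $\theta_1,\theta_2,\theta_3=0,3,5$. We need two kinds of positive definite principal submatrices of $G$.
\begin{itemize}
\item Let $R$ consist of the outer pentagon of $H$ and one inner vertex. Then $\det G_{RR}=3$. The four remaining vertices form a path.
\item The six non-neighbours of any vertex form a hexagon. Any five of them form a path, and the corresponding minor of $G$ equals $6$.
\end{itemize}

\begin{defin}\label{defBoard}
A \emph{board} is a graph $\Gamma$, whose $n$ vertices are called \emph{sites}, together with sets of sites $V_{j,x}$ for $j\in[m]$ and $x\in H$. The indices $j$ are called \emph{tokens}. For each $j$, the ten sets $V_{j,x}$ are disjoint, and their union $V_j$ has at most $22$ elements. Two different sets $V_j$ share at most one site, and each site lies in at most three of them.

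A \emph{position} is an injective map $\phi$ with $\phi(j,x)\in V_{j,x}$, such that $\phi(j,x)$ and $\phi(j,y)$ are adjacent for every edge $xy$ of $H$. A \emph{move} passes from one position to another by replacing one value with an adjacent site. A \emph{class} is the set of all positions reachable from a given one by moves.

A class $\ca C$ is \emph{locked} if the following hold for all $\phi\in\ca C$ and all $j$.
\begin{enumerate}
\item[(L1)] For $x\in R$, the site $\phi(j,x)$ lies in no $V_i$ with $i\neq j$, and all its neighbours lie in $V_j$.
\item[(L2)] If $x\neq y$ are not adjacent in $H$, then $\phi(j,y)$ has no neighbour in $V_{j,x}$.
\end{enumerate}
\end{defin}

\begin{con}\label{conZ}
Consider $n\times10m$ matrices $F=(F_1|\cdots|F_m)$ whose columns $f_{j,x}$ are unit vectors supported in $V_{j,x}$. Call $F$ \emph{admissible} if the supports of its columns are disjoint, and $\supp f_{j,x}\cup\supp f_{j,y}$ is a clique for each $j$ and each edge $xy$. In this case any choice of one site from each support is a position, and all these positions lie in one class.

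Put $\widehat G=G\oplus\cdots\oplus G$, with $m$ summands. Let $Z(\ca C)$ be the set of matrices $F\widehat GF^*$ with $F$ admissible of class $\ca C$. It is a compact subset of $M_{\Gamma,\lambda^0}$, where $\lambda^0$ consists of $0,3,5$ with multiplicities $n-6m$, $5m$, $m$. Each matrix of $Z(\ca C)$ has an off-diagonal entry of modulus at least $1/22$.
\end{con}

\subsection{Stability of locked classes}

The constants in the next statement do not depend on the board. This is what gives the uniform tolerance $\eps_0$ in Theorem~\ref{thmPSPACE}.

\begin{prop}\label{propStable}
There are absolute constants $C$ and $0<\delta_0<1/22$ such that the following holds. If $\ca C$ is locked, $A\in M_\Gamma$ and $\dist(A,Z(\ca C))\leqslant\delta_0$, then
\[
\dist(A,Z(\ca C))\leqslant C\,|\sigma(A)-\lambda^0|^{1/2}.
\]
\end{prop}

\begin{proof}
Let $A^0=F^0\widehat G(F^0)^*$ be a nearest point of $Z(\ca C)$. Put $\delta=\|A-A^0\|$ and $\eps=|\sigma(A)-\lambda^0|$, so $\eps\leqslant\delta$. All implied constants are absolute, and $\delta_0$ is taken small enough.

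We repeatedly use one observation. If a matrix has boundedly many nonzero entries in each row and column, then its norm is comparable to its largest entry. In particular, if each $X_j$ is supported on $V_j\times V_j$, then $\|\sum X_j\|=O(\max\|X_j\|)$.

Let $\phi(j,x)$ be a site at which $|f^0_{j,x}|\geqslant22^{-1/2}$. Then $\phi\in\ca C$.

\textbf{Step 1: separating the tokens.} Let $R_j=\{\phi(j,x)\mid x\in R\}$ and $W=\bigcup_jR_j$. By (L1), $A_{WW}$ is block diagonal with blocks $A_{R_jR_j}$. Each block is $O(\delta)$-close to a matrix $DG_{RR}D^*$, where $D$ is diagonal with entries of modulus between $22^{-1/2}$ and $1$. So $A_{WW}$ is positive definite with bounded inverse.

Replace the $n-6m$ smallest eigenvalues of $A$ by zero. This gives a matrix $A'=A+O(\eps)$ of rank $6m=|W|$ with $A'_{WW}$ invertible. Hence $A'=A'_{\bullet W}(A'_{WW})^{-1}A'_{W\bullet}$, where $\bullet$ stands for the set of all sites. Consequently
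\[
A=\sum_jA_j+O(\eps),\qquad A_j=A_{\bullet R_j}A_{R_jR_j}^{-1}A_{R_j\bullet}.
\]
By (L1), $A_j$ is supported on $V_j\times V_j$. The same formula applied to $A^0$ gives $F_j^0G(F_j^0)^*$, so
\begin{equation}\label{eqClose}
A_j=F_j^0G(F_j^0)^*+O(\delta).
\end{equation}
Two distinct sites lie together in at most one set $V_j$. Therefore
\begin{equation}\label{eqNonedge}
(A_j)_{vw}=O(\eps)\quad\text{for distinct non-adjacent }v,w\in V_j.
\end{equation}

\textbf{Step 2: the shape of one token.} Fix $j$. We have $(A_j)_{vw}=g_v^*g_w$ for the bounded vectors $g_v=A_{R_jR_j}^{-1/2}A_{R_jv}\in\Ko^6$. Given $x\in H$, choose five of its non-neighbours $y$. By~\eqref{eqClose}, the Gram matrix of the five vectors $g_{\phi(j,y)}$ has bounded inverse. Let $\xi_x$ be a unit vector orthogonal to them. By (L2) and~\eqref{eqNonedge}, each $g_v$ with $v\in V_{j,x}$ is within $O(\eps)$ of a multiple of $\xi_x$. We write this as
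\[
g_v=r_x\overline{f_{j,x}(v)}\,\xi_x+O(\eps),
\]
where $r_x\geqslant0$ and $f_{j,x}$ is a unit vector supported in $V_{j,x}$.

The diagonal blocks of~\eqref{eqClose} give $r_x^2f_{j,x}f_{j,x}^*=2f^0_{j,x}(f^0_{j,x})^*+O(\delta)$. Multiplying $\xi_x$ and $f_{j,x}$ by a unit scalar, we arrange that $f_{j,x}=f_{j,x}^0+O(\delta)$.

Now look at the entry of $A_j$ at $(\phi(j,x),\phi(j,y))$. By~\eqref{eqClose}, $r_xr_y\xi_x^*\xi_y=G_{xy}+O(\delta)$. By~\eqref{eqNonedge}, this number is $O(\eps)$ when $x,y$ are distinct and non-adjacent. Replacing it by zero in those cases, we obtain $G_j\in M_H$ with
\begin{equation}\label{eqToken}
A_j=F_jG_jF_j^*+O(\eps),\qquad G_j=G+O(\delta),\qquad F_j=F_j^0+O(\delta).
\end{equation}
After a further change of phases by $O(\delta)$ we may assume that $G_j-G\in\ca S$.

\textbf{Step 3: rigidity.} Let $F=(F_1|\cdots|F_m)$ and $F^*F=I+S$. The $10\times10$ diagonal blocks of $S$ vanish. An off-diagonal block $S_{jj'}$ has at most one nonzero entry, which comes from the common site of $V_j$ and $V_{j'}$. Put
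\[
B=\bigoplus\nolimits_j(G_j-G),\qquad\eta=\max(\|B\|,\|S\|)=O(\delta).
\]
The matrix $Q=F(I+S)^{-1/2}$ has orthonormal columns, and $A=QYQ^*+O(\eps)$, where
\[
Y=(I+S)^{1/2}(\widehat G+B)(I+S)^{1/2}=\widehat G+B+\tfrac12(S\widehat G+\widehat GS)+O(\eta^2).
\]
Let $\chi(t)=t(t-3)(t-5)$. Then $\chi(A)=O(\eps)$. As $\chi(0)=0$, it follows that $\chi(Y)=O(\eps)$.

Let $\widehat\Pi_i=\Pi_i\oplus\cdots\oplus\Pi_i$. Expanding $\chi$ at $\widehat G$ gives
\[
\widehat\Pi_i\chi(Y)\widehat\Pi_i=\chi'(\theta_i)\,\widehat\Pi_i(B+\theta_iS)\widehat\Pi_i+O(\eta^2),
\]
and $\chi'(\theta_i)\neq0$. The diagonal blocks of this relation give $\Pi_i(G_j-G)\Pi_i=O(\eps+\eta^2)$. Hence $B=O(\eps+\eta^2)$ by Lemma~\ref{lemPetersen}. The off-diagonal blocks for $i=3$ give $JS_{jj'}J=O(\eps+\eta^2)$. Since $S_{jj'}$ has at most one nonzero entry, $S=O(\eps+\eta^2)$.

So $\eta=O(\eps+\eta^2)$. As $\eta=O(\delta_0)$ is small, we conclude that $\eta=O(\eps)$. In particular, $A=F\widehat GF^*+O(\eps)$.

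\textbf{Step 4: rounding.} Admissibility forbids two kinds of pairs of entries of $F$ from being both nonzero. The first kind is two entries in one row. Their product has the modulus of an entry of $S$, so it is $O(\eps)$. The second kind is $f_{j,x}(v)$ and $f_{j,y}(w)$, with $G_{xy}\neq0$ and $v,w$ distinct and non-adjacent. Their product is $O(\eps)$ by~\eqref{eqNonedge} and~\eqref{eqToken}.

Replace by zero all entries of $F$ of modulus at most $C_1\sqrt\eps$, for a large constant $C_1$, and normalize the columns. The result $F'=F+O(\sqrt\eps)$ is admissible. The entries at the sites $\phi(j,x)$ survive, so $F'$ has class $\ca C$. Finally, $A=F'\widehat G(F')^*+O(\sqrt\eps)$.
\end{proof}

\subsection{Constraint logic}

A \emph{constraint graph} is a loopless cubic graph with edge weights, in which every vertex has incident weights $2,2,2$ (an OR vertex) or $2,1,1$ (an AND vertex). An orientation is \emph{legal} if the incoming weight at each vertex is at least $2$. An edge is \emph{reversible} from a given legal orientation if its direction can be changed by a sequence of single reversals that keep the orientation legal.

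\begin{prop}[\cite{HD,vdZ}]\label{propNCL}
There is a constant $b_0$ such that deciding whether a given edge is reversible from a given legal orientation is PSPACE-complete for constraint graphs of bandwidth at most $b_0$.
\end{prop}

A numbering of the vertices that attains this bandwidth can be found in polynomial time~\cite{Saxe}. Fix an instance with such a numbering. Let $e_*$ be the given edge and $u_*$ its initial tail. We build a board on which reversing $e_*$ starts a chain reaction that lets every token move onto a clique.

\begin{con}\label{conBoard}
There is one \emph{active} token for each vertex and each edge of the constraint graph. The \emph{level} of a vertex token is the number of the vertex. The level of an edge token is the smaller number of its ends. We add \emph{relay} tokens, and list all tokens as $1,\ldots,m$ in the following order:
\begin{itemize}
\item two relays on the level of $e_*$;
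\item one relay on each lower level, in descending order;
\item the active tokens in nondecreasing order of levels, each followed by a relay on the same level.
\end{itemize}

Choose distinct vertices $\alpha,\beta,\gamma\in H\setminus R$ with $\alpha$ adjacent to $\beta$. Root a spanning tree of $H$ at $\gamma$. Each $V_{j,x}$ will consist of a set $W_{j,x}$ of \emph{working} sites and one \emph{terminal} site $t_{j,x}$. Create a site $s_{e,u}$ for each edge $e$ and each of its ends $u$. The working sites are as follows.
\begin{itemize}
\item For an edge $e=uv$, put $W_{e,\alpha}=\{s_{e,u},s_{e,v}\}$.
\item For a vertex $u$, denote its three sites $s_{e,u}$ by $s_1,s_2,s_3$, with $s_1$ on an edge of weight $2$. For an OR vertex put $W_{u,\alpha}=\{s_1,s_2,s_3\}$. For an AND vertex put $W_{u,\alpha}=\{s_1,s_2\}$ and $W_{u,\beta}=\{s_3,z\}$, where $z$ is a new site.
\item Every other $W_{j,x}$ consists of one new site.
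\end{itemize}
Put $t_{1,\gamma}=s_{e_*,u_*}$, and let $t_{j+1,\gamma}$ be the only element of $W_{j,\gamma}$. All other terminal sites are new.

For each $j$, make $\{t_{j,x}\mid x\in H\}$ a clique. Also join distinct sites $v\in V_{j,x}$ and $w\in V_{j,y}$ whenever $x=y$ or $xy$ is an edge, with two exceptions:
\begin{itemize}
\item in an AND token, $s_2$ is not joined to $z$;
\item if $y$ is the parent of $x$, then $t_{j,x}$ is not joined to any site of $W_{j,y}$.
\end{itemize}
\end{con}

This is a board. Indeed, consecutive tokens share one site, and so do an edge and one of its ends. Token $1$ shares one site with each of $e_*$ and $u_*$. These pairs are all different, and no other pairs intersect. In particular, adjacency inside $V_j$ is decided by the rule for token $j$ alone.

Each level carries boundedly many tokens. The levels of intersecting tokens differ by at most $b_0$, and every edge lies inside some $V_j$. So ordering the sites by the least level of a token containing them gives bandwidth at most an absolute constant $b$.

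Call a position \emph{working} if $\phi(j,x)\in W_{j,x}$ for all $j,x$. It defines an orientation, in which the tail of $e$ is the end $u$ with $\phi(e,\alpha)=s_{e,u}$.

\begin{lem}\label{lemSimulation}
The initial orientation is defined by a working position $\phi_0$. If $e_*$ is reversible, then the position $\phi(j,x)=t_{j,x}$ is reachable from $\phi_0$. Otherwise the class of $\phi_0$ is locked.
\end{lem}

\begin{proof}
In a working position, a vertex token $u$ can occupy $s_{e,u}$ only if $e$ points to $u$. An OR token needs one such site and can move between any two available ones. The possible pairs $(\phi(u,\alpha),\phi(u,\beta))$ of an AND token, and the moves between them, form the path
\[
(s_1,z)\ \longleftrightarrow\ (s_1,s_3)\ \longleftrightarrow\ (s_2,s_3).
\]
So the orientations of working positions are exactly the legal ones. A move between working positions reverses at most one edge.

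Conversely, suppose that an edge $e$ pointing to $u$ can be legally reversed. Then token $u$ can vacate $s_{e,u}$. An OR token moves to another incoming edge. An AND token moves to $(s_2,s_3)$ if $e$ has weight $2$, and to $(s_1,z)$ otherwise. After this, token $e$ moves to $s_{e,u}$.

Suppose that $e_*$ is reversible, and reverse it in this way. Now $t_{1,\gamma}$ is free. Move $(1,\gamma)$ there, which frees $t_{2,\gamma}$, and continue up to $(m,\gamma)$. Then, in each token, move the other nine vertices to their terminal sites, parents before children. All these moves are allowed.

Suppose that $e_*$ is not reversible. Consider a position reached from $\phi_0$ through working positions. Every site $t_{j,\gamma}$ is occupied, by token $e_*$ or by token $j-1$. For $x\neq\gamma$, the site $t_{j,x}$ is not adjacent to the site occupied by the parent of $x$. So every move leads to a working position again, and the whole class consists of working positions.

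Condition (L1) holds because, for $x\in R$, the working site of $(j,x)$ belongs to token $j$ only. Condition (L2) holds because, for distinct non-adjacent $x,y$, the only edge between $V_{j,x}$ and $V_{j,y}$ is $t_{j,x}t_{j,y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPSPACE}]
Take $C$ and $\delta_0$ from Proposition~\ref{propStable} for $\Ko=\Co$. Fix a positive rational $\eps_0<\delta_0$ with $C\sqrt{2\eps_0}<\delta_0$. Build the board and the position $\phi_0$, and let $\ca C$ be the class of $\phi_0$. Let $A^0\in Z(\ca C)$ be the integer matrix obtained by taking $f_{j,x}$ to be the coordinate vector at $\phi_0(j,x)$.

Put $A=A^0+\tau\diag(1,\ldots,n)$. The discriminant of its characteristic polynomial is a nonzero polynomial in $\tau$ of degree less than $n^2$. So one of the values $\tau=i\eps_0/n^3$, $1\leqslant i\leqslant n^2$, makes the spectrum simple, and it can be found in polynomial time. Then $\|A-A^0\|\leqslant\eps_0$ and $\|A\|\leqslant6$.

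Suppose that $e_*$ is reversible. Say that a matrix is \emph{carried} by a position $\phi$ if its off-diagonal entries vanish outside the edges $\phi(j,x)\phi(j,y)$, where $xy$ is an edge of $H$. Thus $A$ is carried by $\phi_0$.

Let a move replace $v=\phi(j,x)$ by $w$. Conjugate a matrix carried by $\phi$ by the rotation of the $(v,w)$-plane, with angle growing from $0$ to $\pi/2$. New off-diagonal entries appear only at $vw$ and between $w$ and the three sites $\phi(j,y)$ with $y$ adjacent to $x$. All these pairs are edges of $\Gamma$. The final matrix is carried by the new position.

By Lemma~\ref{lemSimulation} we reach a block diagonal matrix whose blocks lie on cliques. Each block is diagonalized by finitely many plane rotations. This is case~(1).

Suppose that $e_*$ is not reversible, so that $\ca C$ is locked. Consider a path in $M_\Gamma$ that starts at $A$ and satisfies $|\sigma-\sigma(A)|\leqslant\eps_0$. Along it $|\sigma-\lambda^0|\leqslant2\eps_0$. Its distance to $Z(\ca C)$ starts below $\delta_0$, and never equals $\delta_0$ by Proposition~\ref{propStable}. Diagonal matrices are at distance at least $1/22>\delta_0$ from $Z(\ca C)$, so the path reaches none of them. This is case~(2).

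This proves the hardness statements, since PSPACE is closed under complement.

It remains to prove membership in PSPACE. A matrix $A$ is not trapped if and only if it is joined to $0$ in the union of $M_{\Gamma,\sigma(A)}$ and the space of diagonal matrices. Introduce the entries of $X^2,\ldots,X^n$ as new variables. Then the conditions $\tr X^i=\tr A^i$, $i\leqslant n$, show that this union is homeomorphic to a set described by a formula of polynomial size with equations of degree at most $2$. Whether two rational points of such a set are joined by a path can be decided in polynomial space, by the theorem of Canny~\cite{Canny}.
\end{proof}

\section{The Petersen graph and dependence on the spectrum}\label{secPetersen}

In this section $\Gamma=H$ and $\lambda^0=\sigma(P)$. By Proposition~\ref{propCriterion}, the orbit $Z=T\cdot P$ is open and closed in $M_{H,\lambda^0}$. Let $U$ be its open $\delta$-neighbourhood in $M_H$, for a small $\delta$. We write spectra as $\lambda^0+(\mu,t)$, with $\mu\in\Ro^9$ and $t\in\Ro$. A spectrum near $\lambda^0$ is simple exactly when $\mu$ lies in the open cone
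\[
\Omega=\{\mu_1<\cdots<\mu_4,\ \ \mu_5<\cdots<\mu_9\}.
\]
We will vary $t$ while keeping $\mu$ fixed.

\subsection{Matrices near the adjacency matrix}

\begin{lem}\label{lemNear}
If $\delta$ is small enough, there is $C>0$ such that the spectrum of every $A\in U$ satisfies $|t|\leqslant C|\mu|$. Every sufficiently small $\mu\in\Omega$ occurs for some $A\in U$.
\end{lem}

\begin{proof}
The matrix $J-I-P=\Pi_1-2\Pi_2+6\Pi_3$ is orthogonal to $M_H$ in the trace form. So for $B\in M_H$, the equalities $\Pi_1B\Pi_1=\Pi_2B\Pi_2=0$ imply $\Pi_3B\Pi_3=0$. By Lemma~\ref{lemPetersen}, the linear map $\Phi(B)=(\Pi_1B\Pi_1,\Pi_2B\Pi_2)$ is injective on $\ca S$.

Up to the action of $T$, a matrix in $U$ is $P+B$ with $B\in\ca S$ small. By first-order perturbation theory, $\mu$ lists the eigenvalues of the two compressions forming $\Phi(B)$, up to $O(\|B\|^2)$. Hence $|t|\leqslant\|B\|=O(|\mu|)$.

For a real $A\in M_H$ near $P$, restrict $A$ to its spectral subspaces of dimensions $4$ and $5$, written in smoothly varying orthonormal bases. This defines a map from a space of dimension $10+15$ to the pairs of real symmetric matrices of sizes $4$ and $5$. The latter space also has dimension $25$. The differential at $P$ is $\Phi$, so the map is a local diffeomorphism. This proves the second claim.
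\end{proof}

\subsection{The other matrices}

A \emph{stress} of $A\in M_H$ is a self-adjoint matrix $X$ that commutes with $A$ and vanishes on the diagonal and on the edges. The absence of nonzero stresses is the strong spectral property of~\cite{SSP}. Suppose that $A$ has simple spectrum and unit eigenvectors $\psi_i$. Then a covector $\xi$ annihilates the image of $d_A\sigma$ if and only if $\sum\xi_i\psi_i\psi_i^*$ is a stress.

\begin{lem}\label{lemStress}
Let $A\in M_{H,\lambda^0}\setminus Z$ and $Au=3u$. Then $Xu=0$ for every stress $X$ of $A$.
\end{lem}

\begin{proof}
Normalize $u$ by $u^*u=10$, so that $A^2+A-2I=uu^*$. Off the diagonal this says
\begin{equation}\label{eqMoore}
a_{xz}a_{zy}=u_x\overline{u_y}\ \text{ for a path }xzy,\qquad a_{xy}(a_{xx}+a_{yy}+1)=u_x\overline{u_y}\ \text{ for an edge }xy.
\end{equation}
The eigenvalue $3$ is simple. Hence $Xu=\kappa u$ for some $\kappa$, and $u$ is supported on one component $\Lambda$ of the graph of nonzero off-diagonal entries of $A$.

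Suppose that $\Lambda$ is a star, possibly a vertex or an edge, with centre $z$. Acting by $T$ and using the Perron--Frobenius theorem, we see that $u_z\neq0$. But $(Xu)_z=0$, so $\kappa=0$.

Otherwise every vertex of $\Lambda$ is an end of a path of length two in $\Lambda$. By~\eqref{eqMoore}, $u$ is nowhere zero on $\Lambda$, and we may assume it is positive there. Then~\eqref{eqMoore} shows that $\Lambda$ has diameter $2$ and that the entries on its edges are real. A graph of diameter $2$ and girth $5$ is regular~\cite{Sing}. So $\Lambda$ is either $H$ or a pentagon.

Let $\Lambda=H$. For each $z$, the three numbers $a_{xz}/u_x$, with $x$ adjacent to $z$, have pairwise products $1$. So they all equal a sign $\omega_z$. Symmetry gives $\omega_zu_x=\omega_xu_z$ on the edges. Hence $u=\one$ and $\omega$ is constant. From $Au=3u$ we get $A=\omega P+3(1-\omega)I$, and $\tr A=0$ forces $\omega=1$. Thus $A\in Z$, which was excluded.

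Let $\Lambda$ be a pentagon, with vertices numbered modulo $5$. The real part $X'$ of the block $X_{\Lambda\Lambda}$ commutes with $A_{\Lambda\Lambda}$, and $X'u=\kappa u$. The $(i,i+1)$ entry of the commutator gives
\[
X'_{i,i+2}\,a_{i+1,i+2}=a_{i-1,i}\,X'_{i-1,i+1}.
\]
Multiply this by $a_{i,i+1}$ and use~\eqref{eqMoore}. We find that $X'_{i-1,i+1}u_{i-1}u_{i+1}$ is a constant $c$, and therefore $\kappa u_i^2=2c$.

If $\kappa\neq0$, then $u$ is constant on $\Lambda$. The edge entries are then equal by~\eqref{eqMoore}, and the diagonal entries are equal because $Au=3u$. Such a circulant matrix has three distinct eigenvalues, and their two gaps are in the golden ratio. This is impossible for $-2,1,3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDepend}]
For small $\mu\in\Omega$ consider the segment
\[
I_\mu=\{\lambda^0+(\mu,t)\mid |t|\leqslant2C|\mu|\}.
\]
Call $\mu$ \emph{blocked} if $I_\mu$ contains the spectrum of a critical point of $\sigma|_{M_H}$ that lies outside $U$. We claim that there are nonempty open sets of unblocked $\mu\in\Omega$ arbitrarily close to $0$.

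Suppose not. The blocked set is semialgebraic, so near $0$ it contains all of $\Omega$ except a subset of smaller dimension. Choose the critical points $A(\mu)\notin U$ semialgebraically, with $\sigma(A(\mu))=\lambda^0+(\mu,t(\mu))$. Outside a subset of smaller dimension this choice is $C^1$. There the image of $d\sigma$ at $A(\mu)$ is a proper subspace containing the tangent hyperplane of the graph of $t$. So it is annihilated by $(-\nabla t,1)$.

Thus $A(\mu)$ has a stress of norm $1$ whose eigenvalue on the top eigenvector is $1/\max(1,|\nabla t|)$. As $\mu\to0$, all limit points of $A(\mu)$ lie in $M_{H,\lambda^0}\setminus Z$. By Lemma~\ref{lemStress} and compactness,
\begin{equation}\label{eqBlowup}
|\nabla t(\mu)|\to\infty\quad\text{as }\mu\to0.
\end{equation}

On the other hand, fix a cube $Q\subset\Omega$ with sides parallel to the axes. On $rQ$ we have $t=O(r)$. Since $t$ is semialgebraic, its restrictions to lines parallel to the axes have a uniformly bounded number of intervals of monotonicity. Integrating along these lines gives $\int_{rQ}|\partial_it|=O(r^9)$. So the mean of $|\nabla t|$ over $rQ$ stays bounded as $r\to0$. This contradicts~\eqref{eqBlowup} and proves the claim.

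By Lemma~\ref{lemNear}, the matrices of $U$ whose $\mu$ lies in such an open set form a nonempty open subset of $M_H$. By Lemma~\ref{lemPersist}(2), one of them has a regular spectrum $\lambda$. It lies in $I_\mu$ for an unblocked $\mu$.

Let $\lambda'$ be an end of $I_\mu$. By Lemma~\ref{lemNear}, $M_{H,\lambda'}$ does not meet $U$, so $\lambda'$ is regular. Over $I_\mu$ the fibres of $\sigma$ avoid $\partial U$ and have no critical points outside $U$. Ehresmann's theorem gives $M_{H,\lambda}\setminus U\cong M_{H,\lambda'}$. The remaining part $M_{H,\lambda}\cap U$ is a nonempty closed manifold.
\end{proof}

\section{Universality and induced subgraphs}\label{secLast}

\subsection{The principal component}

\begin{proof}[Proof of Theorem~\ref{thmUniv}]
After barycentric subdivision, $K$ is the clique complex of a graph $\Lambda$ on $[l]$. Realize $|K|$ in the standard simplex of $\Ro^l$. Form $\Gamma$ from $\Lambda$ and a complete graph on $2l$ new vertices $v',v''$, $v\in[l]$, by adding the edges $vv'$. These edges lie in no triangles. So the clique complex of $\Gamma$ consists of $K$, a simplex, and $l$ segments between them. It retracts onto $|K|$, because $K$ is connected.

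Let $\lambda^0=(0,\ldots,0,1)$. The matrices of $M_{\Gamma,\lambda^0}$ have the form $uu^*$, with $u$ a unit vector supported on a clique. Taking the diagonal maps this space to the clique complex of $\Gamma$, and hence to $|K|$. Since $|K|$ is an absolute neighbourhood retract, this map extends to a map $\rho\colon U\to|K|$ on a neighbourhood $U$. For $\lambda$ near $\lambda^0$ we have $M_{\Gamma,\lambda}\subset U$.

The simplex is contractible. So we can choose orthogonal matrices $Q(x)$, continuous in $x\in|K|$, with first column $(\sqrt{x_1},\ldots,\sqrt{x_l})^\top$ and with $Q(e_1)=I$. For a small $b\neq0$ and small real diagonal matrices $C_1,C_2,C_3$, put
\[
B=\begin{pmatrix}e_1e_1^\top&bI&0\\ bI&C_1&C_2\\0&C_2&C_3\end{pmatrix},\qquad s(x)=Q(x)^{\oplus3}\,B\,\bigl(Q(x)^{\oplus3}\bigr)^\top.
\]
The first block row of $s(x)$ consists of $(\sqrt{x_vx_w})_{v,w}$, $bI$ and $0$. So $s$ maps $|K|$ to $M_{\Gamma,\sigma(B)}$. When the parameters are small, $\rho\circ s$ is uniformly close to the identity, and hence homotopic to it.

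The matrix $s(e_1)=B$ is a direct sum of $l$ tridiagonal blocks of size $3$. The Toda flow joins it to a diagonal matrix, so $s$ takes values in the principal component.

It remains to vary the spectrum. A block has characteristic polynomial
\[
(t-a)\bigl((t-c_1)(t-c_3)-c_2^2\bigr)-b^2(t-c_3),
\]
where $a\in\{0,1\}$ and $b$ are fixed. Its value at $t=a$ determines $c_3$, and then $c_1$ and $c_2^2$ are determined too. So the map from $(c_1,c_2,c_3)$ to the spectrum of the block is injective for $c_2>0$. It is open by invariance of domain. Thus the spectra $\sigma(B)$ include a nonempty open set, and hence a nonempty open set of regular spectra.
\end{proof}

In particular, every finitely presented group is a retract of the fundamental group of a principal component. Every finite abelian group is a direct summand of the integral homology of one. For indifference graphs and $\Ko=\Co$, by contrast, the homology is free and lies in even degrees~\cite{ABhess}.

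\subsection{Forbidden subgraphs}

The theorem of~\cite{AS} is proved by reduction to a list of forbidden induced subgraphs. No such list describes the graphs without trapped matrices.

\begin{prop}\label{propJoin}
Let $\Lambda$ be any graph on $[l]$. Form $\Gamma$ by adding $2l$ vertices adjacent to all other vertices. Then $M_{\Gamma,\lambda}$ is connected for every $\lambda$.
\end{prop}

\begin{proof}
Let $A\in M_\Gamma$. Consider orthonormal frames $v_1,\ldots,v_l$ in $\Ko^{3l}$ with $v_i^*Av_j=0$ for all distinct $i,j$ that are non-adjacent in $\Lambda$. A path of such frames starting at $e_1,\ldots,e_l$ lifts to a path of unitary matrices $Q$ starting at $I$, and $Q^*AQ$ stays in $M_\Gamma$.

We may rotate $v_i$ into any unit vector that is orthogonal to all $v_j$ and to all $Av_j$ with $j\neq i$. These are $2l-1$ linear conditions. Fix orthonormal eigenvectors $\psi_1,\ldots,\psi_l$ of $A$. By a dimension count we can make $v_1,\ldots,v_l$ orthogonal to all of them, one at a time. After that we can rotate each $v_i$ into $\psi_i$.

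The resulting matrix is the direct sum of a diagonal matrix and a block on a clique. So it lies in the principal component.
\end{proof}

\begin{rem}
Theorem~\ref{thmRandom} gives an open set of trapped matrices, but does not say that a matrix with random entries is likely to be trapped. Theorem~\ref{thmPSPACE} concerns individual matrices. We do not know the complexity of deciding, from $\Gamma$ alone, whether $M_\Gamma$ contains a trapped matrix.
\end{rem}

\end{document}
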